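\documentclass[12pt]{amsart}
\usepackage{times,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{questions}[theorem]{Questions}
\newtheorem{answers}[theorem]{Answers}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\DD{\mathcal{D}}
\newcommand\EE{\mathcal{E}}
\newcommand\HH{\mathcal{H}}
\newcommand\LL{\mathcal{L}}
\newcommand\MM{\mathcal{M}}
\newcommand\cC{\mathcal{C}}
\newcommand\cX{\mathcal{X}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fs{\mathfrak{s}}
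\newcommand\mm{\mathfrak{m}}
\newcommand\nn{\mathfrak{n}}
\newcommand\pp{\mathfrak{p}}
\newcommand\qq{\mathfrak{q}}
\newcommand\rr{\mathfrak{r}}
\DeclareMathOperator\Act{Act}
\DeclareMathOperator\ann{ann}
\DeclareMathOperator\Ch{Ch}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ini{in}
\DeclareMathOperator\qdeg{qdeg}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\vol{vol}

\begin{document}

\title{Binomial $D$-modules at every parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subseteq\CC[\partial_1,\ldots,\partial_n]$ be an ideal, binomial or not, that is graded by an arbitrary integer matrix, and let $M$ be the $D$-module defined by $I$ and the Euler operators with parameter~$\beta$. For every $\beta$ we determine (i)~the characteristic variety and the dimension of~$M$; (ii)~its characteristic cycle, whether or not $M$ is holonomic; (iii)~its rank and composition factors, when it is holonomic; and (iv)~whether it is the direct sum of the modules defined by the toral primary components of~$I$. The multiplicities are expressed through Betti numbers of modules of piecewise polynomial functions. This sharpens the holonomicity, splitting, and generic rank theorems of Dickenstein, Matusevich, and Miller, and removes their hypotheses on the ideal and the grading.
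\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Binomial $D$-modules}

An $A$-hypergeometric system \cite{GKZ} has two ingredients: a toric ideal of constant coefficient operators, and Euler operators that prescribe the homogeneity of the solutions. In order to include the systems of Horn, Dickenstein, Matusevich, and Miller \cite{DMM} replaced the toric ideal by any positively graded binomial ideal. Their main theorems single out three affine subspace arrangements in the parameter space. The $D$-module is holonomic exactly off the \emph{Andean} arrangement; off the \emph{primary} arrangement it is a direct sum over primary components; and off the \emph{jump} arrangement its rank is a sum of multiplicities times volumes \cite[Theorems~6.3, 6.8, and~6.10]{DMM}.

This article determines what happens on these arrangements. Neither binomiality nor positivity of the grading turns out to be needed.

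\begin{convention}\label{conv:A}
$A=(a_{ij})$ is any integer $d\times n$ matrix, with columns $a_1,\ldots,a_n$. It grades the Weyl algebra $D$ and its subring $R=\CC[\partial_1,\ldots,\partial_n]$ by $\deg\partial_j=a_j=-\deg x_j$. (The sign is opposite to that in \cite{DMM}, so $\beta$ appears here where $-\beta$ appears there.) All $R$-modules, their homomorphisms, and all ideals of $R$ are graded, and $V$ always denotes a finitely generated $R$-module.
\end{convention}

Put $E_i=\sum_j a_{ij}x_j\partial_j$. An ideal $I\subseteq R$ and a parameter $\beta\in\CC^d$ define the left ideal
\[
 H_A(I,\beta)=DI+D(E_1-\beta_1)+\cdots+D(E_d-\beta_d).
\]
The quotient $D/H_A(I,\beta)$ is $\HH_0(R/I)$, where $\HH_i(V)$ denotes Euler-Koszul homology with parameter~$\beta$ (Section~\ref{s:EK}). The set $\qdeg(V)$ of \emph{quasidegrees} is the Zariski closure in $\CC^d$ of $\{\alpha: V_\alpha\neq0\}$.

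\begin{questions}\label{q}
Let $\beta\in\CC^d$ be arbitrary.
\begin{enumerate}
\item What are the characteristic variety and the dimension of $\HH_0(V)$?
\item What is the multiplicity of each component of that variety?
\item If $\HH_0(V)$ is holonomic, what are its composition factors and its rank?
\item Can $D/H_A(I,\beta)$ split over its toral primary components when $\beta$ lies on the primary arrangement?
\end{enumerate}
\end{questions}

\subsection{Complexity and resonance}

For a prime $\pp\subset R$, let $A_\pp$ consist of the columns $a_j$ with $\partial_j\notin\pp$, and let $V_\pp$ be obtained from $V$ by inverting the \emph{homogeneous} elements outside~$\pp$.

\begin{definition}\label{d:active}
The \emph{complexity} of $\pp$ is $c(\pp)=\dim(R/\pp)-\rank(A_\pp)$. The prime is \emph{toral} if $c(\pp)=0$, and \emph{Andean} otherwise. A pair $(\pp,\lambda)$ with $\lambda\in\ZZ^d/\ZZ A_\pp$ is \emph{resonant} if $\beta\in\lambda+\CC A_\pp$. The prime $\pp$ is \emph{active} for a module $W$ if $(W_\pp)_\lambda\neq0$ for some resonant pair $(\pp,\lambda)$. We write $\Act(W)$ for the set of active primes.
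\end{definition}

We use the same letter for a class $\lambda$ and a representative in~$\ZZ^d$. The choice is immaterial, since $R_\pp$ has units in all degrees in $\ZZ A_\pp$. Each prime belongs to only finitely many resonant pairs, because $\ZZ A_\pp$ has finite index in $\ZZ^d\cap\CC A_\pp$. For binomial primes, ``toral'' and ``Andean'' have the same meaning as in \cite{DMM}.

\begin{example}\label{ex:prism}
Let
\[
 A=\begin{bmatrix}1&0&1&0&0&0\\0&1&0&1&0&0\\0&0&0&0&1&1\end{bmatrix},
\]
and let $I$ be the kernel of $(\partial_1,\ldots,\partial_6)\mapsto(\tau t_1,\tau t_2,t_1,t_2,\tau^2t_3,t_3)$. This is a binomial prime of complexity~$1$. Its Andean arrangement is all of $\CC^3$, so $D/H_A(I,\beta)$ is never holonomic. We shall see that it has dimension~$7$ for all~$\beta$. Its characteristic cycle is constant except on the line $\beta_1=\beta_2=0$, where exactly one multiplicity increases by~$1$.
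\end{example}

\subsection{Answers in terms of splines}

The cones $\RR_{\geq0}A_\qq$, for the primes $\qq\subseteq\pp$ of the same complexity as~$\pp$, fit together along faces. Suppose for the moment that they are simplicial. A \emph{spline} then assigns to each $\qq$ a polynomial function on its cone with values in $(V_\qq)_\lambda$, compatibly with restriction to faces. The splines form a module $\MM_{\pp,\lambda}(V)$ over the polynomial functions on~$\CC^d$. Definition~\ref{d:spline} treats the general case and extracts Betti numbers $b_i(\pp,\lambda)$. A triangular substitution turns these into integers $e_i(\pp,\lambda)$, which do not depend on~$\beta$. We set
\[
 e_i(\pp;\beta)=\sum_{\lambda\,:\,(\pp,\lambda)\text{ resonant}}e_i(\pp,\lambda).
\]

\begin{answers}\label{a}
The following hold for all $A$, $V$, and $\beta$.
\begin{enumerate}
\item \textup{(Theorem~\ref{t:char} and Corollary~\ref{c:dim})} The characteristic variety of $\HH_0(V)$ is the union of the varieties $Z(\pp)$ defined by $\ini(\pp)$ and the symbols of the Euler operators, over the active associated primes $\pp$ of~$V$. Its dimension is $n+\max c(\pp)$, the maximum being over these primes.
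\item \textup{(Theorems~\ref{t:cycle} and~\ref{t:finite})} A component $C$ of dimension $n+c$ has multiplicity
\[
 \sum_{c(\pp)=c}e_0(\pp;\beta)\,z_C(\pp),
\]
where $z_C(\pp)$ is the intersection multiplicity of $C$ in $Z(\pp)$. Only finitely many primes contribute, each on finitely many translates of\/ $\CC A_\pp$.
\item \textup{(Theorem~\ref{t:factors} and Corollary~\ref{c:rank})} If $\HH_0(V)$ is holonomic, its composition factors are indexed by the resonant pairs $(\pp,\lambda)$ with $\pp$ toral, and they occur with multiplicities $b_0(\pp,\lambda)$. Its rank is $\sum_{\pp\ \mathrm{toral}}e_0(\pp;\beta)\vol(A_\pp)$.
\item \textup{(Theorem~\ref{t:sum})} No, not even by an abstract isomorphism.
\end{enumerate}
\end{answers}

The formulas for the variety and the cycle hold for every projective weight, not only for the order filtration. We do not determine the extensions between composition factors, and we do not claim a purely combinatorial formula for the Betti numbers.

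\subsection{Earlier work and methods}

For $A$-hypergeometric systems, Schulze and Walther \cite{SW} found the characteristic variety and the generic cycle. Berkesch \cite{Ber} computed the rank at all parameters, also for certain other submodules of $\CC[\ZZ A]$, and showed that it jumps along subspace arrangements. Berkesch and Fern\'andez-Fern\'andez \cite{BF} computed the cycle at all parameters, and Tan \cite{Tan} proved that its coefficients are upper semicontinuous. Reichelt and Walther \cite{RW} found the composition factors for normal $A$ and integral parameters that are not strongly resonant; see also Fang \cite{Fang}.

For holonomic binomial $D$-modules, Fern\'andez-Fern\'andez and Castro-Jim\'enez \cite{FC} found the characteristic variety at all parameters and the cycle at generic ones. Berkesch Zamaere, Matusevich, and Walther \cite{BMW} showed that a non-holonomic binomial $D$-module has a component of dimension greater than $n$ for every projective weight. For a single Andean toric ideal they exhibited a component of the dimension given in Answer~\ref{a}(1). To our knowledge, the variety and the cycle in the non-holonomic case, and the rank and composition factors of general binomial $D$-modules at special parameters, have not been determined before.

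Several ideas are borrowed. Euler-Koszul homology is that of \cite{MMW}. Section~\ref{s:char} adapts the Euler characteristic method of \cite{SW} and the dimension count of \cite{BGM}. Complexity and its monotonicity come from the theory of group actions \cite{Vin}. The spaces $(V_\pp)_\lambda$ generalize Saito's sets $E_\tau(\beta)$ \cite{Sai} and the ranking lattices of \cite{Ber}. Nonsimplicial cones are handled with the minimal extension sheaves of \cite{BBFK,BrL}, whose appearance here is in line with toric Koszul duality \cite{BL} and with \cite{RW}.

There are two main new steps. The first (Proposition~\ref{p:iso}) lifts the multiplicity of a composition factor to an exact functor on toral modules, which may be reducible and nonreduced, and identifies this functor with splines. The second (Section~\ref{s:andean}) views an Andean module locally as a toral module over a function field, and glues the resulting formulas.

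\section{Euler-Koszul homology}\label{s:EK}

In Sections~\ref{s:EK}--\ref{s:andean} the ground field of $R$ and $D$ is an arbitrary extension $\kk$ of~$\CC$, because Section~\ref{s:andean} passes to function fields. The parameter $\beta$ stays in~$\CC^d$.

Let $S=\kk[s_1,\ldots,s_d]$ be the ring of polynomial functions on $\kk^d$, and let $\fs=\langle s_1,\ldots,s_d\rangle$. For an $R$-module $W$ put $\DD W=D\otimes_RW=\kk[x]\otimes_\kk W$. The rule
\[
 s_i(P\otimes w)=P\,(E_i-\beta_i+\alpha_i)\otimes w\qquad(P\in D,\ w\in W_\alpha)
\]
makes $\DD W$ a module over $D[s]=D\otimes_\kk S$. The \emph{Euler-Koszul homology} of $W$ is the Koszul homology $\HH_i(W)=H_i(s;\DD W)$ \cite[Section~4]{MMW}. We use the following elementary facts freely.
\begin{itemize}
\item The functor $\DD$ is exact and commutes with direct limits. It also commutes with inverting homogeneous elements of~$R$; multiplicative subsets of $R$ are Ore sets in~$D$.
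\item On $(\DD W)_\alpha$ the operator $s_i$ is left multiplication by $E_i-\beta_i+\alpha_i$. Hence $E=(E_1,\ldots,E_d)$ acts on $\HH_j(W)_\alpha$ by $\beta-\alpha$.
\item If an ideal $\fa$ kills $W$, then each element of $\DD W$ is killed by a power of~$\fa$.
\end{itemize}

\begin{lemma}\label{l:serre}
Let $\cX$ be a nonempty class of finitely generated $D$-modules closed under subquotients and extensions, and let $V'\subseteq V$. Then $\HH_0(V)\in\cX$ if and only if $\HH_0(V')$ and $\HH_0(V/V')$ lie in~$\cX$. In that case $\HH_i(V)\in\cX$ for all~$i$.
\end{lemma}
\begin{proof}
``If'' follows from right exactness. Conversely, let $M$ be a finite direct sum of copies of $\DD V$, and suppose that $M/\fs M\in\cX$. Each $\fs^kM/\fs^{k+1}M$ is a quotient of finitely many copies of $M/\fs M$, so $M/\fs^kM\in\cX$ for all~$k$. The Artin--Rees lemma holds for $\fs$ in $D[s]$, since the Rees ring is a quotient of a polynomial ring over $D[s]$ and so is noetherian. Thus every submodule $M'\subseteq M$ satisfies $M'\cap\fs^kM\subseteq\fs M'$ for some~$k$, and $M'/\fs M'\in\cX$. Hence every subquotient of $M$ killed by $\fs$ lies in~$\cX$. All the modules in the statement are of this kind.
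\end{proof}

For a prime $\qq$, let $\fk_\qq\subseteq S$ be the ideal of the subspace $\kk A_\qq$, and put $S(\qq)=S/\fk_\qq$.

\begin{lemma}\label{l:diag}
If a power of $\qq$ kills $W$, then each linear form $h\in\fk_\qq$ acts diagonalizably on $\DD W$, with eigenvalues $h(\alpha-\beta)$ for $W_\alpha\neq0$.
\end{lemma}
\begin{proof}
Let $\Delta$ act on $\kk[x]\otimes W_\alpha$ by $h(\alpha-\beta)$, and let $\nu=\sum_{\partial_j\in\qq}x_j\otimes\partial_j$, a nilpotent operator on $\kk[x]\otimes W$. Since $h$ vanishes on $A_\qq$, we have $[\Delta,\nu]=\sum_{j=1}^nh(a_j)\,x_j\otimes\partial_j$, and this commutes with~$\nu$. So $h$ acts as $\Delta+[\Delta,\nu]=\exp(-\nu)\,\Delta\exp(\nu)$.
\end{proof}

\section{Complexity and splines}\label{s:spline}

This section contains the commutative algebra. The ring $(R/\pp)_\pp$ is a Laurent polynomial ring $\kappa(\pp)[\ZZ A_\pp]$ over its degree zero part $\kappa(\pp)$, a finitely generated field of transcendence degree $c(\pp)$ over~$\kk$. The ring $O_\pp=(R_\pp)_0$ is local with residue field $\kappa(\pp)$. Lifts of a transcendence basis generate a subfield $K\subseteq O_\pp$ over which $\kappa(\pp)$ is finite. We call $K$ a \emph{base field at~$\pp$}.

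\begin{lemma}\label{l:faces}
Let $\qq\subseteq\pp$ be primes.
\begin{enumerate}
\item $c(\pp)\leq c(\qq)$. For fixed $\qq$, equality holds for only finitely many~$\pp$.
\item If $c(\pp)=c(\qq)$, then the degree zero part of $(R/\qq)_\pp$ is the field $\kappa(\pp)$, and $\kappa(\qq)$ is finite over it. The image $\sigma(\pp,\qq)$ of $\RR_{\geq0}A_\qq$ in $\RR^d/\RR A_\pp$ is a pointed cone, and $\rr\mapsto\sigma(\pp,\rr)$ is a bijection from the primes between $\qq$ and $\pp$ to its faces.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B=(R/\qq)_\pp$, and let $K$ be a base field at~$\pp$. Then $K\subseteq B_0\subseteq\kappa(\qq)$, which gives the inequality. Suppose that equality holds. Then $\pp$ is minimal over $\qq+\langle\partial_j:\partial_j\in\pp\rangle$, since a smaller prime over this ideal would have the same columns and larger dimension, hence complexity greater than $c(\qq)$. This proves~(1).

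Moreover $\kappa(\qq)$ is finite over $K$, so $B_0$ is a field and equals its residue field $\kappa(\pp)$. For nonzero $f,g\in B_\alpha$, the ratio $f/g$ is algebraic over $B_0$, so $g$ divides a power of~$f$. Hence a prime of $B$ contains either all of $B_\alpha$ or none of its nonzero elements. The primes of $B$ therefore correspond to the faces of its monoid of degrees $\NN A_\qq+\ZZ A_\pp$. The prime $\rr$ corresponds to the face $\NN A_\rr+\ZZ A_\pp$, so the smallest face is $\ZZ A_\pp$. This proves~(2).
\end{proof}

The \emph{complexity} of $V$ is the largest complexity of a prime containing $\ann(V)$, and $V$ is \emph{toral} if all these primes are toral. Let $V_{\leq c}$ be the largest submodule of $V$ of complexity at most~$c$. By Lemma~\ref{l:faces}, every associated prime of $V/V_{\leq c}$ has complexity greater than~$c$. Recall that $V$ has a \emph{prime filtration}, that is, a finite filtration with quotients of the form $(R/\qq)(-\mu)$, generated in degree~$\mu$.

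\begin{lemma}\label{l:active}\mbox{}
\begin{enumerate}
\item If $W'\subseteq W$, then $\Act(W)=\Act(W')\cup\Act(W/W')$.
\item If $(\qq,\mu)$ is resonant, then $\qq$ is the smallest active prime of $(R/\qq)(-\mu)$. Otherwise this module has no active primes.
\item $\Act(V)$ is empty if and only if $\beta\notin\qdeg(V)$.
\item Every active prime of $V$ contains an active associated prime.
\end{enumerate}
\end{lemma}
\begin{proof}
Exactness of localization gives~(1). If the pair $(\pp,\lambda)$ makes $\pp$ active for $(R/\qq)(-\mu)$, then $\pp\supseteq\qq$ and $\lambda\in\mu+\ZZ A_\qq$, so $(\qq,\mu)$ is resonant. This gives~(2). Since $(R/\qq)(-\mu)$ has quasidegrees $\mu+\CC A_\qq$, a prime filtration gives~(3). For~(4), let $0\neq w/f\in(V_\pp)_\lambda$ with $(\pp,\lambda)$ resonant. A minimal prime $\qq\subseteq\pp$ of $\ann(w)$ is associated to~$V$, the pair $(\qq,\lambda)$ is resonant, and $w/f\neq0$ in~$V_\qq$.
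\end{proof}

Fix a prime $\pp$. Let $\Pi_\pp$ be the set of primes $\qq\subseteq\pp$ with $c(\qq)=c(\pp)$. We order it like the cones: $\rr\leq\qq$ means $\rr\supseteq\qq$. Thus $\pp$ is the least element, and the intervals are finite.

\begin{definition}\label{d:L}
Put $\LL(\pp)=S(\pp)$ and $\LL({<}\pp)=0$. For $\qq>\pp$ define recursively $\LL({<}\qq)=\varprojlim_{\rr<\qq}\LL(\rr)$, and choose a surjection $\LL(\qq)\to\LL({<}\qq)$ from a $\ZZ$-graded free $S(\qq)$-module that is an isomorphism modulo~$\fs$. This defines \emph{restriction} maps $\LL(\qq)\to\LL(\rr)$ for $\rr\leq\qq$. Let $g(\pp,\qq)$ be the rank of $\LL(\qq)$.
\end{definition}

The construction is unique up to isomorphism and commutes with field extension. If $\sigma(\pp,\qq)$ is simplicial, then $\LL(\qq)=S(\qq)$. In general $\LL$ is a minimal extension sheaf, and $g(\pp,\qq)$ is the sum of the coefficients of the toric $g$-polynomial of a cross-section of $\sigma(\pp,\qq)$ \cite{BBFK,BrL}. The proofs below do not use this last fact.

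\begin{definition}\label{d:spline}
The \emph{spline module} $\MM_{\pp,\lambda}(W)$ consists of the families
\[
 (f_\qq)\in\prod_{\qq\in\Pi_\pp}(W_\qq)_\lambda\otimes_\kk\LL(\qq)
\]
such that $f_\rr$ and $f_\qq$ have the same image in $(W_\qq)_\lambda\otimes_\kk\LL(\rr)$ whenever $\rr\leq\qq$. It is a module over $O_\pp\otimes_\kk S$. Given $V$, put $c=c(\pp)$ and
\[
 b_i(\pp,\lambda)=\operatorname{length}_{O_\pp}\Tor_i^S\big(\MM_{\pp,\lambda}(V_{\leq c}),\kk\big).
\]
Put $e_i(\pp,\lambda)=0$ if $\pp\not\supseteq\ann(V_{\leq c})$, and define the remaining integers $e_i(\pp,\lambda)$ by the unitriangular system
\begin{equation}\label{eq:e}
 b_i(\pp,\lambda)=\sum_{\qq\in\Pi_\pp}[\kappa(\qq):\kappa(\pp)]\;g(\pp,\qq)\;e_i(\qq,\lambda).
\end{equation}
\end{definition}

By Lemma~\ref{l:faces}, only finitely many primes of complexity $c$ contain $\ann(V_{\leq c})$. The same lemma and a prime filtration show that $((V_{\leq c})_\qq)_\lambda$ has finite length over $O_\pp$ for $\qq\in\Pi_\pp$. So all these numbers are finite. If $\kk=\CC$ and $\pp$ is toral, then $b_0(\pp,\lambda)$ is the minimal number of generators of the spline module over~$S$.

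\begin{lemma}\label{l:exact}
If $R/\fa$ has complexity at most $c(\pp)$, then $\MM_{\pp,\lambda}$ is exact on $R/\fa$-modules and commutes with direct limits.
\end{lemma}
\begin{proof}
Only the finitely many $\qq\supseteq\fa$ matter, which gives the second claim. List them in an order refining~$\leq$. Given compatible components $f_\rr$ for the primes before $\qq$, the only condition on $f_\qq$ is that it lift a prescribed element of $(W_\qq)_\lambda\otimes\LL({<}\qq)$, and a lift exists. So $\MM_{\pp,\lambda}(W)$ has a finite filtration, natural in $W$, with quotients $(W_\qq)_\lambda\otimes\ker\big(\LL(\qq)\to\LL({<}\qq)\big)$. These are exact in~$W$.
\end{proof}

\section{Characteristic varieties}\label{s:char}

Fix a \emph{projective weight} $L=(u,v)\in\ZZ^n\times\ZZ^n$, so that $u_j+v_j=\ell>0$ for all~$j$. Giving $x_j$ weight $u_j$ and $\partial_j$ weight $v_j$ filters $D$, with associated graded ring $\kk[x,\xi]$. The order filtration is $F=(\mathbf0,\mathbf1)$. For a finitely generated $D$-module $M$ with a good filtration, $\Ch^L(M)$ is the support of $\operatorname{gr}M$, and $\dim M=\dim\Ch^F(M)$.

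For an irreducible closed set $C\subseteq\Spec\kk[x,\xi]$, let $m_C(M)\in\NN\cup\{\infty\}$ be the length of $\operatorname{gr}M$ at the generic point of~$C$. It is independent of the good filtration and additive in short exact sequences; see \cite[Section~4]{SW}. We extend $m_C$ to all $D$-modules by taking the supremum over finitely generated submodules, and it remains additive. If $L=F$ and $C=\{\xi=0\}$, then $m_C(M)$ is the rank $\dim_{\kk(x)}\kk(x)\otimes_{\kk[x]}M$ \cite[Section~1.4]{SST}.

Write $Ax\xi$ for the symbols $\sum_ja_{ij}x_j\xi_j$ of the Euler operators. For a prime $\qq$, let $Z^L(\qq)$ be the variety defined by $Ax\xi$ and the initial ideal $\ini_v(\qq)\subseteq\kk[\xi]$.

\begin{lemma}\label{l:Z}
Every component $C$ of $Z^L(\qq)$ has dimension $n+c(\qq)$, and the local ring of $\kk[x,\xi]/\langle\ini_v(\qq)\rangle$ at $C$ has dimension $\rank(A_\qq)$.
\end{lemma}
\begin{proof}
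Put $r=\rank(A_\qq)$ and $c=c(\qq)$. Let $B\subseteq(R/\qq)[t^{\pm1}]$ be generated by $t$ and the $t^{v_j}\partial_j$, so that $B/tB=\kk[\xi]/\ini_v(\qq)$. With $\deg t=0$, the ring $B$ is a graded domain of dimension $r+c+1$ and complexity $c+1$. Hence all components of $\Spec\kk[x,\xi]/\langle\ini_v(\qq)\rangle$ have dimension $n+r+c$. On this scheme $r$ of the forms $Ax\xi$ span the rest, so $\dim C\geq n+c$.

The prime of $C$ is graded. Its contraction $\rr$ to $\kk[\xi]$ corresponds to a prime of $B$ containing~$t$. Localizing $B$ there leaves $t$ a nonzero nonunit of degree zero, so $c(\rr)\leq c$ by Lemma~\ref{l:faces}. Over the fraction field of $\kk[\xi]/\rr$, the equations $Ax\xi=0$ are linear in $x$ and have rank equal to $\rank(A_\rr)$. Thus $\dim C\leq\dim(\kk[\xi]/\rr)+n-\rank(A_\rr)\leq n+c$. Both claims follow.
\end{proof}

Let $C$ be irreducible of dimension $n+c(\qq)$. If $C\subseteq Z^L(\qq)$, let $z_C(\qq)>0$ be the Hilbert--Samuel multiplicity of $\langle Ax\xi\rangle$ in the local ring of Lemma~\ref{l:Z}. Otherwise put $z_C(\qq)=0$.

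Let $s'$ be a sublist of $s_1,\ldots,s_d$ that restricts to a coordinate system on $\kk A_\qq$. If $\fk_\qq$ kills $\DD W$, then $H_i(s';\DD W)$ is a direct summand of $\HH_i(W)$, since $s'$ extends to a basis of the linear forms by forms acting as zero. By Lemma~\ref{l:diag}, this applies to $(R/\qq)(-\mu)$, its localizations, and their subquotients, whenever $(\qq,\mu)$ is resonant.

\begin{prop}\label{p:prime}
Let $W=(R/\qq)(-\mu)$. If $(\qq,\mu)$ is not resonant, then $\HH_0(W)=0$. If it is resonant, then $\Ch^L\HH_0(W)=Z^L(\qq)$, and every irreducible $C$ of dimension $n+c(\qq)$ satisfies
\begin{equation}\label{eq:euler}
 \sum_i(-1)^i\,m_C\big(H_i(s';\DD W)\big)=z_C(\qq).
\end{equation}
\end{prop}
\begin{proof}
In the nonresonant case some linear form in $\fs$ acts as a nonzero scalar, by Lemma~\ref{l:diag}. Assume resonance. The inclusion $\Ch^L\HH_0(W)\subseteq Z^L(\qq)$ is clear.

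Consider the Rees module of $\DD W=D/D\qq$, with Rees variable~$t$. Modulo $t$ it is $\kk[x,\xi]/\langle\ini_v(\qq)\rangle$, and its endomorphisms $t^\ell s'$ reduce to generators of $\langle Ax\xi\rangle$. Let $\tilde H_i$ be the Koszul homology of $t^\ell s'$ on the Rees module, and $\bar H_i$ the Koszul homology of the reduction. There are exact sequences
\[
 0\to\tilde H_i/t\tilde H_i\to\bar H_i\to\ker(t\,|\,\tilde H_{i-1})\to0.
\]
By Lemma~\ref{l:Z} and Serre's formula for the multiplicity of a system of parameters \cite[Chapter~IV]{Ser}, the $\bar H_i$ have finite lengths at $C$, with alternating sum $z_C(\qq)$.

Let $\Gamma_i\subseteq\tilde H_i$ be the $t$-power torsion. Then $\tilde H_i/\Gamma_i$ is the Rees module of a good filtration on $H_i(s';\DD W)$. A power of $t$ kills $\Gamma_i$, so the kernel and cokernel of $t$ on $\Gamma_i$ have the same length at~$C$. Hence $m_C(H_i(s';\DD W))$ is the length of $\tilde H_i/t\tilde H_i$ at $C$ minus that of $\ker(t\,|\,\tilde H_i)$. This proves~\eqref{eq:euler}.

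Consequently each component of $Z^L(\qq)$ lies in $\Ch^L\HH_i(W)$ for some~$i$. It then lies in $\Ch^L\HH_0(W)$, by Lemma~\ref{l:serre} for the class of modules with $m_C=0$.
\end{proof}

\begin{theorem}\label{t:char}
For every $V$, $\beta$, and $L$, and for all $i$,
\[
 \Ch^L\HH_i(V)\ \subseteq\ \Ch^L\HH_0(V)\ =\bigcup_{\pp\in\Act(V)}Z^L(\pp).
\]
It suffices to take the union over the active associated primes of~$V$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l:serre} to the classes of modules whose characteristic variety lies in a given closed set. This gives the inclusion. It also shows that $\Ch^L\HH_0(V)$ is the union of the corresponding varieties for the quotients in a prime filtration. Now use Proposition~\ref{p:prime} and Lemma~\ref{l:active}, noting that $Z^L(\pp)\subseteq Z^L(\qq)$ when $\pp\supseteq\qq$.
\end{proof}

\begin{corollary}\label{c:dim}
If $\beta\notin\qdeg(V)$, then $\HH_i(V)=0$ for all~$i$. Otherwise
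\[
 \dim\HH_0(V)=n+\max\{c(\pp):\pp\in\Act(V)\}.
\]
For each $c\geq0$, the dimension exceeds $n+c$ if and only if $\beta\in\qdeg(V/V_{\leq c})$. Moreover, the following are equivalent.
\begin{enumerate}
\item $\HH_0(V)$ has finite rank.
\item $\HH_0(V)$ is holonomic.
\item $\beta\notin\qdeg(V/V_{\leq0})$.
\end{enumerate}
When they hold, $\HH_i(V)=\HH_i(V_{\leq0})$ is holonomic for all~$i$.
\end{corollary}
\begin{proof}
Every $Z^F(\pp)$ contains the zero section and so is nonempty. The first two claims therefore follow from Theorem~\ref{t:char} and Lemmas~\ref{l:active} and~\ref{l:Z}. An active prime of $V$ of complexity greater than $c$ is active for $V/V_{\leq c}$. Conversely, if $V/V_{\leq c}$ has an active prime, then it has an active associated prime, whose complexity exceeds~$c$. This proves the third claim and the equivalence of (2) and~(3). If an Andean prime is active, then the zero section lies properly inside a component of $\Ch^F\HH_0(V)$, so the rank is infinite. Holonomic modules have finite rank. The last sentence follows from the first claim for $V/V_{\leq0}$ and Theorem~\ref{t:char}.
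\end{proof}

\section{Toral modules}\label{s:toral}

We now compute the composition factors of $\HH_i(V)$ for toral~$V$. We first construct the simple modules that occur, and then count them.

\subsection{Standard and simple modules}

For any pair $(\qq,\mu)$ put $T(\qq,\mu)=(R/\qq)_\qq(-\mu)$, and write $\mathbf1$ for its generator over $R_\qq$ in degree~$\mu$. Put $\nabla(\qq,\mu)=\HH_0(T(\qq,\mu))$ and $\partial_\qq=\prod_{\partial_j\notin\qq}\partial_j$.

\begin{lemma}\label{l:big}
Let $T=T(\qq,\mu)$, with $\qq$ of any complexity. There is a cyclic submodule $W\subseteq T$ containing $\mathbf1$ such that every prime in $\Act(T/W)$ has complexity less than $c(\qq)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:faces}, there are finitely many resonant pairs $(\rr,\lambda)$ with $\rr\supseteq\qq$ and $c(\rr)=c(\qq)$, and for each of them $T_\lambda$ is finitely generated over~$O_\rr$. Using a common denominator, choose a cyclic $W$ containing $\mathbf1$ and generators of all these spaces.
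\end{proof}

\begin{lemma}\label{l:standard}
Let $(\qq,\mu)$ be resonant with $\qq$ toral, and write $T=T(\qq,\mu)$ and $\nabla=\nabla(\qq,\mu)$.
\begin{enumerate}
\item $\DD T$ is a free $S(\qq)$-module.
\item $\nabla$ is an $R_\qq$-module, and it is injective as a graded $R$-module.
\item $\nabla$ is holonomic and has a unique simple submodule $N(\qq,\mu)$, whose endomorphism ring is $\kappa(\qq)$. Each element of $\nabla/N(\qq,\mu)$ is killed by a power of~$\partial_\qq$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J=\{j:\partial_j\notin\qq\}$. Choose a basis $z_1,\ldots,z_r,y_1,\ldots,y_k$ of the group of Laurent monomials in the $\partial_j$ with $j\in J$, such that the $y_i$ have degree zero and the degrees of the $z_i$ form a basis of $\ZZ A_\qq$. Then
\[
 R[\partial_\qq^{-1}]=\kk[z^{\pm1}]\otimes B,\qquad\text{where}\quad B=\kk[y^{\pm1}][\partial_j:j\notin J].
\]
The extension of $\qq$ is generated by a prime $\nn$ of $B$ with $\dim B/\nn=c(\qq)=0$. So $B/\nn=\kappa(\qq)$ and $T=\kk[z^{\pm1}]\otimes B/\nn$.

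Regard $-x_j$ as differentiation with respect to the variable~$\partial_j$. Then $D[\partial_\qq^{-1}]=D_z\otimes D_B$ is the ring of differential operators of $R[\partial_\qq^{-1}]$, and $\DD T=D_z\otimes\delta$ with $\delta=D_B/D_B\nn$. The operators $x_j\partial_j$ with $j\notin J$ kill the generator. With $\theta_i=z_i\,\partial/\partial z_i$ we have
\[
 \sum_{j\in J}a_jx_j\partial_j=-\sum_i\deg(z_i)\,\theta_i-\sum_{j\in J}a_j.
\]
By resonance there are scalars $\gamma_i$ such that the vector $s$ acts by right multiplication by $\sum_i\deg(z_i)(\gamma_i-\theta_i)$ on~$D_z$. Since $D_z$ is free over $\kk[\theta]$, this proves~(1). It also shows that $\nabla=\kk[z^{\pm1}]z^\gamma\otimes\delta$.

The module $\delta$ is the local cohomology module $H^{\dim B}_\nn(B)$. So, as an $R$-module, $\nabla$ is a translate of $H_\qq^{\operatorname{ht}\qq}(R_\qq)$. Up to translation this is the graded injective hull of $R/\qq$, because $R$ is Gorenstein \cite{GW}. This proves~(2).

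As a $D[\partial_\qq^{-1}]$-module, $\nabla$ is the direct image of a rank one connection on the smooth irreducible closed subvariety $\Spec\kappa(\qq)[z^{\pm1}]$. By Kashiwara's equivalence \cite[Theorem~1.6.1]{HTT}, it is simple with endomorphism ring $\kappa(\qq)$. For $W$ as in Lemma~\ref{l:big}, Corollary~\ref{c:dim} shows that $T/W$ has no Euler-Koszul homology, so $\nabla=\HH_0(W)$ is holonomic over~$D$. Any simple $D$-submodule $N$ satisfies $N[\partial_\qq^{-1}]=\nabla$. Thus $\nabla/N$ is $\partial_\qq$-power torsion, which forces $N$ to be unique. Endomorphisms of $N$ extend uniquely to $\nabla$, and those of $\nabla$ preserve~$N$. This proves~(3).
\end{proof}

By part~(3), we can choose $k\geq1$ so that the submodule $T^\circ=R\,\partial_\qq^k\mathbf1\subseteq T$ satisfies
\begin{equation}\label{eq:small}
 \operatorname{image}\big(\HH_0(T^\circ)\to\nabla(\qq,\mu)\big)=N(\qq,\mu).
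\end{equation}

\begin{lemma}\label{l:simple}
Let $(\pp,\lambda)$ and $(\qq,\mu)$ range over the resonant pairs with toral primes.
\begin{enumerate}
\item If $N(\pp,\lambda)$ is a composition factor of $\HH_0((R/\qq)(-\mu))$, then $\qq\subseteq\pp$ and $\lambda\equiv\mu$ modulo $\ZZ A_\qq$. In particular, the $N(\pp,\lambda)$ are pairwise nonisomorphic.
\item If $V$ is toral, then every composition factor of $\HH_i(V)$ is some $N(\pp,\lambda)$ with $\pp\supseteq\ann(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each element of $M=\HH_0((R/\qq)(-\mu))$ is killed by a power of~$\qq$, while homogeneous elements outside $\pp$ act injectively on $N(\pp,\lambda)$. So $\qq\subseteq\pp$. Let $J=\{j:\partial_j\notin\qq\}$. Then $M=\kk[x_j:j\notin J]\otimes M_J$, where $M_J$ is a cyclic module over the Weyl algebra in the variables indexed by~$J$. The eigenvalues of $E$ on $M_J$ lie in $\beta-\mu+\ZZ A_\qq$. By Kashiwara's equivalence, the common kernel of the $\partial_j$ with $j\notin J$ on a subquotient of $M$ is a subquotient of~$M_J$. In $N(\pp,\lambda)$ this kernel contains the nonzero class of $\partial_\pp^k\mathbf1$, whose eigenvalue lies in $\beta-\lambda+\ZZ A_\pp$. Hence $\lambda\equiv\mu$. The last assertion follows from~\eqref{eq:small} and symmetry.

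(2) By Lemma~\ref{l:serre} it suffices to treat $i=0$ and $V=(R/\qq)(-\mu)$ with $(\qq,\mu)$ resonant. By the same lemma we may enlarge $V$ to the module $W$ of Lemma~\ref{l:big}, so that $\HH_0(W)=\nabla(\qq,\mu)$. By~\eqref{eq:small}, the quotient $\nabla(\qq,\mu)/N(\qq,\mu)$ is $\HH_0(W/T^\circ)$. The annihilator of $W/T^\circ$ strictly contains $\qq$, so noetherian induction finishes the proof.
\end{proof}

\subsection{Counting a composition factor}

Fix a toral ring $\bar R=R/\fa$ and a resonant pair $(\pp,\lambda)$ with $\pp\supseteq\fa$, and put $N=N(\pp,\lambda)$. A hat denotes tensor product over $S$ with $\hat S=\kk[[s]]$.

Let $Q$ be the injective hull of $N$ as a $D$-module. For a $D$-module $M$ of finite length, let $\omega(M)$ be the $\kk$-linear dual of $\Hom_D(M,Q)$. The functor $\omega$ is exact, and
\begin{equation}\label{eq:omega}
 \dim_\kk\omega(M)=[\kappa(\pp):\kk]\cdot[M:N],
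\end{equation}
where $[M:N]$ is the Jordan--H\"older multiplicity. Extend $\omega$ by direct limits to unions of modules of finite length.

Consider the finitely generated $D[s]$-modules $M$ for which $M/\fs M$ has finite length. By the proof of Lemma~\ref{l:serre}, this class is closed under subquotients and extensions. Put $\Omega_k=\omega(M/\fs^kM)$ and $\Omega(M)=\varprojlim\Omega_k$. Exactness of $\omega$ gives $\Omega_{k+1}/\fs^k\Omega_{k+1}=\Omega_k$, so $\Omega(M)$ is a finitely generated $\hat S$-module. The functor $\Omega$ is exact by the Artin--Rees lemma, as in the usual proof that completion is exact. It agrees with $\omega$ on modules killed by~$\fs$.

For a finitely generated $\bar R$-module $W$ put $\Psi W=\Omega(\DD W)$, and extend $\Psi$ to all $\bar R$-modules by direct limits. Then $\Psi$ is an exact $\kk$-linear functor to $\hat S$-modules, and naturally in~$W$,
\begin{equation}\label{eq:psi}
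 H_i(s;\Psi W)=\omega\big(\HH_i(W)\big).
\end{equation}

\begin{lemma}\label{l:free}
Let $\qq\supseteq\fa$ be a prime.
\begin{enumerate}
\item $\Psi T(\qq,\mu)$ is a free $\hat S(\qq)$-module of finite rank. It is zero unless $\qq\subseteq\pp$ and $\mu\equiv\lambda$ modulo $\ZZ A_\qq$.
\item If $W$ is an $\bar R_\qq$-module in which each element is killed by a power of~$\qq$, then $\Psi W$ is a free $\hat S(\qq)$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The module $T=T(\qq,\mu)$ is a directed union of modules $(R/\qq)(-\mu')$ with $\mu'\equiv\mu$. The vanishing therefore follows from Proposition~\ref{p:prime}, Lemma~\ref{l:simple}, \eqref{eq:psi}, and Nakayama's lemma. In the remaining case $(\qq,\mu)$ is resonant. For $W$ as in Lemma~\ref{l:big}, all finitely generated submodules of $T/W$ have $\HH_0=0$, so $\Psi T=\Psi W$ is finitely generated. It is killed by $\fk_\qq$, and $H_1(s';\Psi T)=\omega(H_1(s';\DD T))=0$ by Lemma~\ref{l:standard}. So it is free over $\hat S(\qq)=\kk[[s']]$.

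(2) Let $W'\subseteq W$ be finitely generated. On $\DD W'/\fs^k\DD W'$, a linear form in $\fk_\qq$ is both nilpotent and diagonalizable (Lemma~\ref{l:diag}), hence zero. So $\fk_\qq$ kills $\Psi W$. Now $W$ is the union of a continuous well-ordered chain with successive quotients of the form $T(\qq,\mu)$. Applying $\Psi$ gives such a chain of $\hat S(\qq)$-modules with free quotients, and each step splits.
\end{proof}

\begin{prop}\label{p:iso}
On $\bar R$-modules, $\Psi$ is isomorphic to $\hat\MM=\hat S\otimes_S\MM_{\pp,\lambda}$.
\end{prop}
\begin{proof}
Let $\Pi=\{\qq\in\Pi_\pp:\qq\supseteq\fa\}$, a finite set closed downward under~$\leq$.

\emph{Step 1: maps to universal modules.} For $\qq\in\Pi$ define an $\bar R_\qq$-module $\EE_\qq$ by
\[
 (\EE_\qq)_\alpha=\Hom_\kk\big((\bar R_\qq)_{\lambda-\alpha},\kk\big).
\]
The graded pieces of $\bar R_\qq$ are finite-dimensional. By Krull's intersection theorem, each of them meets $\qq^k\bar R_\qq$ trivially for large~$k$. So each element of $\EE_\qq$ is killed by a power of $\qq$, and $\Psi\EE_\qq$ is free over $\hat S(\qq)$ by Lemma~\ref{l:free}. For $\rr\leq\qq$, the map $\bar R_\rr\to\bar R_\qq$ dualizes to a map $\EE_\qq\to\EE_\rr$, and these maps are transitive.

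For an $\bar R$-module $W$, multiplication by $w\in W_\alpha$ is a linear map $(\bar R_\qq)_{\lambda-\alpha}\to(W_\qq)_\lambda$. This defines a natural homomorphism
\[
 \iota_\qq:W\to(W_\qq)_\lambda\otimes_\kk\EE_\qq.
\]
For $\rr\leq\qq$, the maps $\iota_\rr$ and $\iota_\qq$ induce the same map to $(W_\qq)_\lambda\otimes\EE_\rr$.

\emph{Step 2: a natural transformation.} We construct maps $\epsilon_\qq:\Psi\EE_\qq\to\hat\LL(\qq)$ that commute with restriction. Let $T_0=T(\pp,\lambda)$. Composing $\iota_\pp$ with a nonzero functional on $(T_0)_\lambda$ gives a nonzero map $T_0\to\EE_\pp$. It is injective, because $T_0$ is a simple graded $\bar R_\pp$-module. By Lemma~\ref{l:free} applied to the cokernel, $\Psi T_0$ is a direct summand of $\Psi\EE_\pp$. The module $N$ is not a composition factor of the $\partial_\pp$-power torsion module $\nabla(\pp,\lambda)/N$. So by \eqref{eq:omega} and~\eqref{eq:psi}, the free module $\Psi T_0$ has rank $[\kappa(\pp):\kk]$. Choose $\epsilon_\pp$ so that it maps this summand onto $\hat\LL(\pp)=\hat S(\pp)$.

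For $\qq>\pp$, the maps $\epsilon_\rr$ with $\rr<\qq$ define a map $\Psi\EE_\qq\to\hat\LL({<}\qq)$. Its source is free over $\hat S(\qq)$, so it lifts to a map $\epsilon_\qq$ into $\hat\LL(\qq)$. By Step~1, the maps $(1\otimes\epsilon_\qq)\circ\Psi(\iota_\qq)$ are the components of a natural transformation $\eta_W:\Psi W\to\hat\MM(W)$.

\emph{Step 3: $\eta$ is an isomorphism.} Both functors are exact and commute with direct limits, by Lemma~\ref{l:exact}. So it suffices to treat $W=(R/\qq)(-\mu)$. By noetherian induction we may assume the result for all primes strictly containing $\qq$, and hence for all torsion $R/\qq$-modules. Both functors vanish on $W$ unless $\qq\in\Pi$ and $\mu\equiv\lambda$ modulo $\ZZ A_\qq$. In that case $W$ embeds in $T=T(\qq,\lambda)$ with torsion cokernel, so it suffices to treat~$T$. We have $T_\rr=T$ for $\rr\leq\qq$, and $T_\rr=0$ for the other $\rr\in\Pi$. Hence $\hat\MM(T)=T_\lambda\otimes\hat\LL(\qq)$. Thus $\eta_T$ is a map between free $\hat S(\qq)$-modules of finite rank, and we need only show that it is an isomorphism modulo~$\fs$.

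If $\qq=\pp$, then $\eta_T$ is nonzero modulo $\fs$ by the choice of~$\epsilon_\pp$. It is $\kappa(\pp)$-linear by naturality, since $\kappa(\pp)$ acts on $T$ by endomorphisms. Modulo $\fs$, its source and target are one-dimensional over $\kappa(\pp)$. So it is an isomorphism.

Let $\qq>\pp$, and take $T^\circ\subseteq T$ as in~\eqref{eq:small}. Then $(T^\circ)_\qq=T$. For $\rr<\qq$, the degrees of $(T^\circ)_\rr$ lie in $\lambda+k\deg(\partial_\qq)+\NN A_\qq+\ZZ A_\rr$. A linear form supporting the proper face $\sigma(\pp,\rr)$ of $\sigma(\pp,\qq)$ is positive on $\deg(\partial_\qq)$, so this set does not contain~$\lambda$. Hence $\hat\MM(T/T^\circ)=T_\lambda\otimes\hat\LL({<}\qq)$, and there is a commutative square
\[
 \begin{array}{ccc}
 \Psi T&\overset{\eta_T}\longrightarrow&T_\lambda\otimes\hat\LL(\qq)\\[2pt]
 \downarrow&&\downarrow\\[2pt]
 \Psi(T/T^\circ)&\longrightarrow&T_\lambda\otimes\hat\LL({<}\qq).
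 \end{array}
\]
The bottom map is an isomorphism by induction. The right map is an isomorphism modulo $\fs$ by Definition~\ref{d:L}. By \eqref{eq:small} and~\eqref{eq:psi}, the left map modulo $\fs$ is a surjection with kernel $\omega(N(\qq,\lambda))$. This kernel is zero, because $N(\qq,\lambda)\not\cong N$. So $\eta_T$ is an isomorphism modulo~$\fs$.
\end{proof}

\begin{theorem}\label{t:factors}
Suppose that $\HH_0(V)$ is holonomic. Then, in the Grothendieck group of holonomic $D$-modules,
\[
 [\HH_i(V)]=\sum b_i(\pp,\lambda)\,[N(\pp,\lambda)]=\sum e_i(\pp,\lambda)\,[\nabla(\pp,\lambda)],
\]
both sums being over the resonant pairs with $\pp$ toral.
\end{theorem}
\begin{proof}
By Corollary~\ref{c:dim} we may assume that $V$ is toral. By Lemma~\ref{l:simple}, we need only count the factors $N(\pp,\lambda)$ with $\pp\supseteq\fa=\ann(V)$. Proposition~\ref{p:iso} and \eqref{eq:psi} identify $\omega(\HH_i(V))$ with $\Tor_i^S(\MM_{\pp,\lambda}(V),\kk)$. Dividing dimensions by $[\kappa(\pp):\kk]$ gives the first equality.

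The same argument applies to $T(\qq,\mu)$ for $\qq\supseteq\fa$. It shows that $[\nabla(\qq,\mu):N(\pp,\lambda)]$ equals $[\kappa(\qq):\kappa(\pp)]\,g(\pp,\qq)$ if $\qq\subseteq\pp$ and $\mu\equiv\lambda$ modulo $\ZZ A_\qq$, and is zero otherwise. The second equality is therefore~\eqref{eq:e}.
\end{proof}

\section{Andean modules}\label{s:andean}

Near a prime of top complexity, a module becomes toral over a base field. We use this to carry Theorem~\ref{t:factors} over to all complexities. The base field depends on the prime, so the local formulas must then be glued.

Let $V$ have complexity $c$, let $\pp\supseteq\ann(V)$ have complexity~$c$, and let $K$ be a base field at~$\pp$. Put $\bar R=R/\ann(V)$. Let $R'$ be the image of $K[\partial]\to\bar R_\pp$, and let $V'\subseteq V_\pp$ be the $R'$-submodule generated by the image of~$V$. Write $U_\pp$ for the set of homogeneous elements of $R$ outside~$\pp$.

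\begin{lemma}\label{l:base}
The modules $R'$ and $V'$ are toral over the ground field~$K$. The primes of $R'$ disjoint from $U_\pp$ correspond to the primes $\qq$ of $R$ with $\ann(V)\subseteq\qq\subseteq\pp$. This correspondence preserves $A_\qq$, the modules $T(\qq,\mu)$ and $\nabla(\qq,\mu)$, and the numbers $e_i(\qq,\mu)$.
\end{lemma}
\begin{proof}
We have $U_\pp^{-1}R'=\bar R_\pp$ and $U_\pp^{-1}V'=V_\pp$. This gives the correspondence, and shows that it preserves $A_\qq$, $\kappa(\qq)$, $T(\qq,\mu)$, and~$V_\qq$. All these $\qq$ have complexity $c$ over $\kk$ by Lemma~\ref{l:faces}, so $\kappa(\qq)$ is finite over~$K$. The elements of $U_\pp$ are nonzerodivisors on $R'$, so every minimal prime of $R'$ is of this kind. Hence $R'$ is toral.

The spline modules over $\kk$ and over $K$ coincide, since $\LL$ commutes with field extension. In either case $b_i(\qq,\mu)$ is the $K$-dimension of the $i$th Koszul homology of $s$ on this module, divided by $[\kappa(\qq):K]$. So the $e_i$ agree. Finally, for a $K[\partial]$-module $W$ we have $K[x]\otimes_KW=\kk[x]\otimes_\kk W$, so its Euler-Koszul homology is the same over both fields.
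\end{proof}

\begin{lemma}\label{l:cycle}
If $(\qq,\mu)$ is resonant and $C$ is irreducible of dimension $n+c(\qq)$, then $m_C(\nabla(\qq,\mu))=z_C(\qq)$.
\end{lemma}
\begin{proof}
Take $W\subseteq T=T(\qq,\mu)$ as in Lemma~\ref{l:big}. By Theorem~\ref{t:char}, Lemma~\ref{l:Z}, and passage to direct limits, $m_C$ vanishes on $\HH_i(T/W)$, and hence on $H_i(s';\DD(T/W))$. So $W$ may be replaced by $T$ in~\eqref{eq:euler}. By Lemma~\ref{l:base} for $V=R/\qq$ and $\pp=\qq$, Lemma~\ref{l:standard}(1) applies to $T$ over a base field. Thus $H_i(s';\DD T)=0$ for $i>0$, while $H_0(s';\DD T)=\nabla(\qq,\mu)$.
\end{proof}

\begin{theorem}\label{t:cycle}
Let $A$, $V$, $\beta$, and $L$ be arbitrary, and let $C$ be an irreducible component of $\Ch^L\HH_0(V)$, of dimension $n+c$. Then for all~$i$,
\[
 m_C\big(\HH_i(V)\big)=\sum_{c(\pp)=c}e_i(\pp;\beta)\,z_C(\pp).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{t:char} and Lemma~\ref{l:Z}, the components of $\Ch^L\HH_0(V/V_{\leq c})$ have dimension greater than $n+c$ and lie in $\Ch^L\HH_0(V)$. None of them can contain the component~$C$. So $m_C$ vanishes on all $\HH_j(V/V_{\leq c})$, and we may replace $V$ by~$V_{\leq c}$.

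Let $\Sigma$ be the finite set of primes of complexity $c$ containing $\ann(V)$. For $X\subseteq\Sigma$, let $U_X$ be the multiplicative set generated by the $U_\pp$ with $\pp\in X$. Put $M=\HH_i(V)$ and consider the \v Cech complex
\[
 \Big(\bigotimes_{\pp\in\Sigma}\,[R\to R_\pp]\Big)\otimes_RM,
\]
a complex of $D$-modules built from the localizations $U_X^{-1}M$. It becomes exact after localization at any $\pp\in\Sigma$. Let $y$ be a homogeneous cohomology class, with annihilator $\fb\subseteq R$. Then $\fb$ lies in no member of $\Sigma$, and it contains a power of $\ann(V)$. So every prime containing $\fb$ has complexity less than~$c$. Since $E$ acts on $y$ by $\beta-\deg y$, the module $Dy$ is a quotient of $\HH_0((R/\fb)(-\deg y))$, and $m_C(Dy)=0$ by Theorem~\ref{t:char}. Thus $m_C$ vanishes on the cohomology of the complex.

Now let $X$ be nonempty. Pick $\pp\in X$ and form $K$ and $V'$ as above, so that $U_X^{-1}M=U_X^{-1}\HH_i(V')$. The function $M'\mapsto m_C(U_X^{-1}M')$ is additive on modules over the Weyl algebra $K\otimes_\kk D$; here $m_C$ is still taken over~$D$. On a module $\nabla(\qq,\mu)$ attached to a prime of~$R'$, it is zero if $\qq$ meets~$U_X$. Otherwise it is $z_C(\qq)$, by Lemmas~\ref{l:base} and~\ref{l:cycle}. In particular it is finite on these modules and on their simple submodules. Theorem~\ref{t:factors} over $K$ therefore gives
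\[
 m_C(U_X^{-1}M)=\sum_\qq e_i(\qq;\beta)\,z_C(\qq),
\]
summed over the $\qq\in\Sigma$ contained in every member of~$X$. As these numbers are finite, the \v Cech complex yields
\[
 m_C(M)=\sum_{\varnothing\neq X\subseteq\Sigma}(-1)^{|X|-1}\,m_C(U_X^{-1}M).
\]
A prime $\qq\in\Sigma$ contributes exactly for the nonempty subsets $X$ of the nonempty set $\{\pp\in\Sigma:\pp\supseteq\qq\}$, so its total coefficient is~$1$.
\end{proof}

As $\beta$ varies, a prime usually belongs to infinitely many resonant pairs. We show next that the formula nevertheless involves only finitely many subspaces. The following lemma extends \cite[Theorem~7.5]{MMW} and its toral version in \cite{DMM}.

\begin{lemma}\label{l:semi}
If $V$ is toral, then $\beta\mapsto\rank\HH_i(V)$ is upper semicontinuous for the Zariski topology on~$\CC^d$.
\end{lemma}
\begin{proof}
For toral $\qq$, the quotient of $\kk(x)[\xi]$ by $\ini_{\mathbf1}(\qq)$ and $Ax\xi$ is finite-dimensional, by Lemma~\ref{l:Z}. Filter $\kk(x)\otimes(R/\qq)(-\mu)$ by total degree in~$\partial$. The graded Nakayama lemma shows that this module is finitely generated over $\kk(x)[s]$. By a prime filtration, so is $\kk(x)\otimes V$. Changing $\beta$ only translates~$s$. Hence $\rank\HH_i(V)$ is the $i$th Betti number, at the point $\beta$, of one fixed finitely generated $\kk(x)[s]$-module.
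\end{proof}

\begin{theorem}\label{t:finite}
For all $V$, $\pp$, and $i$, the function $\beta\mapsto e_i(\pp;\beta)$ is constant on each translate of\/ $\CC A_\pp$, and it is zero on all but finitely many of them.
\end{theorem}
\begin{proof}
By definition, the function is constant on translates and is supported on countably many of them. A countable constructible subset of $\CC^d/\CC A_\pp$ is finite, so it suffices to prove that the function is constructible. We may assume that $V=V_{\leq c(\pp)}$ and $\pp\supseteq\ann(V)$. By induction, we may also assume that $e_i(\qq;\cdot)$ is constructible whenever $\ann(V)\subseteq\qq\subsetneq\pp$.

Form $R'$ and $V'$ as in Lemma~\ref{l:base}. The toral ring $R'$ has finitely many graded primes. So some homogeneous $f\in R'$ outside $\pp$ lies in all those primes that are not contained in~$\pp$. Append to $A$ the column $-\deg f\in\ZZ A_\pp$, and let $\partial_{n+1}$ act on $V'[f^{-1}]$ as $f^{-1}$. The result is a toral $K[\partial_1,\ldots,\partial_{n+1}]$-module. Its primes are the $\qq$ with $\ann(V)\subseteq\qq\subseteq\pp$, with unchanged lattices $\ZZ A_\qq$ and spline modules. By Theorem~\ref{t:factors} and Lemma~\ref{l:cycle},
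\[
 \rank\HH_i(V'[f^{-1}])=\sum_{\qq\subseteq\pp}\rho_\qq\,e_i(\qq;\beta),
\]
where the $\rho_\qq$ are positive integers independent of~$\beta$. The left side is constructible by Lemma~\ref{l:semi}. Hence so is $e_i(\pp;\cdot)$.
\end{proof}

\section{Binomial $D$-modules}\label{s:binomial}

We return to $\kk=\CC$ and to the three theorems of \cite{DMM}. Let $I=\bigcap_k\cC_k$ be a primary decomposition of a graded ideal, which need not be binomial. For $V=R/I$, the module $V/V_{\leq0}$ is the quotient of $R$ by the intersection of the Andean components. Its quasidegree set is the Andean arrangement $\bigcup_{\cC_k\text{ Andean}}\qdeg(R/\cC_k)$. So the holonomicity criterion of \cite[Theorem~6.3]{DMM} is the case $c=0$ of Corollary~\ref{c:dim}.

Let $\vol(A_\pp)$ be the volume of the convex hull of $A_\pp$ and the origin, normalized with respect to the lattice $\ZZ A_\pp$; a point has volume~$1$.

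\begin{corollary}\label{c:rank}
For every $\beta\notin\qdeg(V/V_{\leq0})$ and all $i$,
\[
 \rank\HH_i(V)=\sum_{\pp\ \mathrm{toral}}e_i(\pp;\beta)\,\vol(A_\pp).
\]
For each integer $r$, the set $\{\beta\in\CC^d:\rank\HH_0(V)\geq r\}$ is a finite union of affine subspaces.
\end{corollary}
\begin{proof}
Take $L=F$ and $C=\{\xi=0\}$. For toral $\pp$, the forms $Ax\xi$ span a linear system of parameters of $\CC(x)[\xi]/\ini_{\mathbf1}(\pp)$. So $z_C(\pp)$ is the degree of the projective closure of the toric variety $\Spec R/\pp$, which is $\vol(A_\pp)$ \cite[Theorem~4.16]{Stu}. The formula now follows from Theorem~\ref{t:factors} and Lemma~\ref{l:cycle}.

By Theorem~\ref{t:finite}, the rank of $\HH_0(V_{\leq0})$ is constant on the strata of a finite subspace arrangement. By Lemma~\ref{l:semi}, the set where it is at least $r$ is a union of closures of strata, and these are affine subspaces. It remains to add $\qdeg(V/V_{\leq0})$, where the rank of $\HH_0(V)$ is infinite.
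\end{proof}

For generic $\beta$, only the toral primes with $\rank(A_\pp)=d$ contribute. For these, $e_0(\pp,\lambda)=\dim((V_{\leq0})_\pp)_\lambda$, so $e_0(\pp;\beta)$ is the multiplicity of $\pp$ in~$V$. This is the rank formula of \cite[Theorem~6.10]{DMM}.

Let $P_I$ be the cokernel of $R/I\to\bigoplus_kR/\cC_k$. The \emph{primary arrangement} is the union of $\qdeg(P_I)$ and the Andean arrangement. For binomial $I$, the ``if'' part of the next result is \cite[Theorem~6.8]{DMM}.

\begin{theorem}\label{t:sum}
There exists an isomorphism of $D$-modules
\[
 D/H_A(I,\beta)\cong\bigoplus_{\cC_k\ \mathrm{toral}}D/H_A(\cC_k,\beta)
\]
if and only if $\beta$ lies outside the primary arrangement.
\end{theorem}
\begin{proof}
Outside the arrangement, $P_I$ and the Andean quotients $R/\cC_k$ have no Euler-Koszul homology, by Corollary~\ref{c:dim}. The long exact sequence gives the isomorphism.

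Conversely, suppose that an isomorphism exists. Then $\HH_0(R/I)$ is holonomic, so $\beta$ is off the Andean arrangement, and $\HH_0(R/\cC_k)=0$ for Andean~$\cC_k$. Hence $\HH_0(P_I)$ is holonomic. Let $\nabla=\nabla(\pp,\lambda)$ for a resonant pair with $\pp$ toral. Since $E$ acts on $\nabla_\alpha$ by $\beta-\alpha$, the space $\Hom_D(\HH_0(W),\nabla)$ consists of the degree-preserving $R$-linear maps $W\to\nabla$. By Lemma~\ref{l:standard}(2) it is exact in~$W$. It has the same finite dimension for $W=R/I$ as for $W=\bigoplus_kR/\cC_k$, so it vanishes for $W=P_I$. But by Theorem~\ref{t:factors}, any simple quotient of $\HH_0(P_I)$ embeds in some such~$\nabla$. Therefore $\HH_0(P_I)=0$, and $\beta\notin\qdeg(P_I)$ by Corollary~\ref{c:dim}.
\end{proof}

We close with a holonomic example and a non-holonomic one.

\begin{example}
Let $A=\left[\begin{smallmatrix}1&0&1&0\\0&1&0&1\end{smallmatrix}\right]$, and let $I$ be the binomial ideal
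\[
 \langle\partial_1-\partial_3,\partial_2-\partial_4\rangle\cap\langle\partial_1+\partial_3,\partial_2+\partial_4\rangle.
\]
The primes containing $I$ define two planes, four lines, and the origin~$\mm$. The module $\MM_{\mm,0}(R/I)=\{(f,g)\in S^2:f(0)=g(0)\}\cong S\oplus\fs$ has three generators. Every other spline module is the same as for the direct sum of the coordinate rings of the two planes, and each plane containing the given stratum contributes a principal ideal of~$S$. So $e_0=1$ for the two planes, $e_0(\mm,0)=3-2=1$, and all other $e_0$ vanish.

The rank is therefore $2$ for $\beta\neq0$, and $3$ for $\beta=0$. At $\beta=0$ the length is $2+4+3=9$, and the solutions are spanned by
\[
 1,\qquad\log\frac{x_1+x_3}{x_1-x_3},\qquad\log\frac{x_2+x_4}{x_2-x_4}.
\]
\end{example}

\begin{example}[Example~\ref{ex:prism}, continued]
Let $V=R/I$. The prime $I$ is active for every $\beta$, so the characteristic variety is always $Z^F(I)$, of dimension~$7$. The primes of complexity $1$ containing $I$ are the primes $\pp_G$ obtained by setting $t_i=0$ for $i\notin G$, where $\varnothing\neq G\subseteq\{1,2,3\}$. We have $\kappa(\pp_G)=\CC(\tau)$, except that $\kappa(\pp)=\CC(\tau^2)$ for $\pp=\pp_{\{3\}}=\langle\partial_1,\ldots,\partial_4\rangle$.

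The space $(V_{\pp_G})_\lambda$ is zero if $\lambda_i<0$ for some $i\notin G$. Otherwise it is $\CC(\tau)\,t^\lambda$, with the single exception $(V_\pp)_0=\CC(\tau^2)$. Hence every spline module is a nonzero principal ideal of $\CC(\tau)\otimes S$, except for
\[
 \MM_{\pp,0}(V)=\CC(\tau^2)\otimes\big(S\oplus\tau\,\langle s_1,s_2\rangle\big).
\]
By \eqref{eq:e}, we get $e_0(I,0)=1$ and $e_0(\pp,0)=3-[\CC(\tau):\CC(\tau^2)]=1$, while all other $e_0$ vanish. So by Theorem~\ref{t:cycle} the characteristic cycle is $\sum_Cz_C(I)\,[C]$, except when $\beta_1=\beta_2=0$. On that line it gains one more copy of the component
\[
 Z^F(\pp)=\{\xi_1=\xi_2=\xi_3=\xi_4=x_5\xi_5+x_6\xi_6=0\}.
\]
\end{example}

\begin{thebibliography}{BBFK02}

\bibitem[BBFK02]{BBFK}
G.~Barthel, J.-P. Brasselet, K.-H. Fieseler, and L.~Kaup, \emph{Combinatorial intersection cohomology for fans}, Tohoku Math. J. \textbf{54} (2002), 1--41.

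\bibitem[Ber11]{Ber}
C.~Berkesch, \emph{The rank of a hypergeometric system}, Compos. Math. \textbf{147} (2011), 284--318.

\bibitem[BF20]{BF}
C.~Berkesch and M.-C. Fern\'andez-Fern\'andez, \emph{Characteristic cycles and Gevrey series solutions of $A$-hypergeometric systems}, Algebra Number Theory \textbf{14} (2020), 323--347.

\bibitem[BGM15]{BGM}
C.~Berkesch, S.~Griffeth, and E.~Miller, \emph{Systems of parameters and holonomicity of $A$-hypergeometric systems}, Pacific J. Math. \textbf{276} (2015), 281--286.

\bibitem[BMW15]{BMW}
C.~Berkesch Zamaere, L.~F. Matusevich, and U.~Walther, \emph{Singularities and holonomicity of binomial $D$-modules}, J. Algebra \textbf{439} (2015), 360--372.

\bibitem[BL06]{BL}
T.~Braden and V.~A. Lunts, \emph{Equivariant-constructible Koszul duality for dual toric varieties}, Adv. Math. \textbf{201} (2006), 408--453.

\bibitem[BrL03]{BrL}
P.~Bressler and V.~A. Lunts, \emph{Intersection cohomology on nonrational polytopes}, Compos. Math. \textbf{135} (2003), 245--278.

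\bibitem[DMM10]{DMM}
A.~Dickenstein, L.~F. Matusevich, and E.~Miller, \emph{Binomial $D$-modules}, Duke Math. J. \textbf{151} (2010), 385--429; arXiv:math/0610353.

\bibitem[Fan18]{Fang}
J.~Fang, \emph{Composition series for GKZ-systems}, arXiv:1805.05604.

\bibitem[FC12]{FC}
M.-C. Fern\'andez-Fern\'andez and F.-J. Castro-Jim\'enez, \emph{On irregular binomial $D$-modules}, Math. Z. \textbf{272} (2012), 1321--1337.

\bibitem[GKZ89]{GKZ}
I.~M. Gelfand, A.~V. Zelevinsky, and M.~M. Kapranov, \emph{Hypergeometric functions and toric varieties}, Funktsional. Anal. i Prilozhen. \textbf{23} (1989), no.~2, 12--26.

\bibitem[GW78]{GW}
S.~Goto and K.~Watanabe, \emph{On graded rings, II ($\ZZ^n$-graded rings)}, Tokyo J. Math. \textbf{1} (1978), 237--261.

\bibitem[HTT08]{HTT}
R.~Hotta, K.~Takeuchi, and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, Boston, 2008.

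\bibitem[MMW05]{MMW}
L.~F. Matusevich, E.~Miller, and U.~Walther, \emph{Homological methods for hypergeometric families}, J. Amer. Math. Soc. \textbf{18} (2005), 919--941.

\bibitem[RW22]{RW}
T.~Reichelt and U.~Walther, \emph{Weight filtrations on GKZ-systems}, Amer. J. Math. \textbf{144} (2022); arXiv:1809.04247.

\bibitem[Sai01]{Sai}
M.~Saito, \emph{Isomorphism classes of $A$-hypergeometric systems}, Compos. Math. \textbf{128} (2001), 323--338.

\bibitem[SST00]{SST}
M.~Saito, B.~Sturmfels, and N.~Takayama, \emph{Gr\"obner deformations of hypergeometric differential equations}, Springer, Berlin, 2000.

\bibitem[SW08]{SW}
M.~Schulze and U.~Walther, \emph{Irregularity of hypergeometric systems via slopes along coordinate subspaces}, Duke Math. J. \textbf{142} (2008), 465--509.

\bibitem[Ser00]{Ser}
J.-P. Serre, \emph{Local algebra}, Springer, Berlin, 2000.

\bibitem[Stu96]{Stu}
B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, Amer. Math. Soc., Providence, 1996.

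\bibitem[Tan26]{Tan}
S.~Tan, \emph{Characteristic cycles and Gevrey irregularity in hypergeometric families}, arXiv:2610.12330.

\bibitem[Vin86]{Vin}
\`E.~B. Vinberg, \emph{Complexity of actions of reductive groups}, Funct. Anal. Appl. \textbf{20} (1986), 1--11.

\end{thebibliography}

\end{document}
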